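# One-photon mazer amplitudes for arbitrary field modes at polylogarithmic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method for one-dimensional scattering problems whose cost is proved to be polynomial in the logarithms of the interaction length and of the requested error. It applies to piecewise analytic field modes and to any fixed number of coupled channels, with no assumption on turning points or level crossings. For the resonant mazer with a sinusoidal, $\mathrm{sech}^2$ or Gaussian mode, the accuracy is guaranteed at every atomic energy. For other modes, and with detuning, it is guaranteed outside a set of energies whose length also enters the cost logarithmically. Such a set cannot be avoided in general. For modes of compact support, the number of mode values used is optimal up to a constant factor.

## I. INTRODUCTION

When an ultracold excited atom meets a cavity containing $n$ photons, the emission is governed by the quantized center-of-mass motion. This is the mazer action [1,2]. We measure the position $x$ in units of the cavity length $L$. We write $q=kL$ for the incident wave number, $E=q^2$ for the energy and $\Lambda=\kappa_nL$ for the interaction length, where $\kappa_n^2=2m_{\rm at}g\sqrt{n+1}/\hbar$ and $g$ is the coupling strength. The stationary states obey

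$$\phi''+\left[K^2-\Lambda^2U(x)\right]\phi=0,\qquad K=\mathrm{diag}(q_1,\dots,q_d),\qquad q_a^2=E-\Delta_a. \tag{1}$$

Here $U$ is a real symmetric $d\times d$ matrix and $\Delta_1=0$. Channel $a$ is open if $q_a>0$ and closed if $q_a/i>0$. A wave $e^{iqx}$ incident in channel 1 produces transmitted and reflected waves of amplitudes $t_a$ and $r_a$ in the open channels.

For the one-photon mazer, $d=2$, $\Delta_2$ is the scaled detuning, and $U=u(x)\sigma_x$, where $u$ is the mode function. The induced emission probability is [3]

$$P_{em}=\frac{q_2}{q}\left(|t_2|^2+|r_2|^2\right) \tag{2}$$

if channel 2 is open, and zero otherwise. At resonance, Eq. (1) separates into two problems with $d=1$ and $U=\pm u$. Their amplitudes give $t_2=(t_+-t_-)/2$ and $r_2=(r_+-r_-)/2$.

Actual cavities have $\Lambda\sim10^5$. Step-by-step integration must then follow a very large number of oscillations, and Retamal *et al.* [4] have shown that the WKB approximation can be inaccurate. Bastin and Solano [5] treated the resonant case by solving exactly a piecewise linear potential, an idea also used by Gordon [6]. The potential is then reproduced with an error of order $J^{-2}$ for $J$ grid points. The accuracy of the amplitudes was assessed by numerical tests.

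More powerful solvers have appeared since. Arnold and Döpfner [7] have analyzed a WKB scheme coupled to a first-order turning point. Arnold *et al.* [8] and Agocs and Barnett [9] have proved exponentially small error or residual bounds for analytic coefficients, and Stojimirovic and Bremer [10] have proved the convergence of a Riccati collocation scheme. These last three results concern oscillatory regions free of turning points. For one fixed equation with polynomial coefficients, many digits can be obtained quickly [11], but this does not control the dependence on $\Lambda$.

The closest works are the phase function methods of Bremer [12] for turning points, of Aubry and Bremer [13] for higher-order equations, and of Hu and Bremer [14] for systems. Their running times are found in experiments to be independent of the frequency, at a fixed working precision. In Refs. [12,14] the user divides the domain at the turning points, and in Ref. [14] the reduction to a scalar equation is found by trial. We know of no earlier proof that a prescribed error $\varepsilon$ can be reached at a cost polynomial in $\log(\Lambda/\varepsilon)$ when turning points may coalesce, even for $d=1$.

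In this paper, we give such a proof for every fixed $d$. The method is described in Sec. II, and its error and cost are bounded in Sec. III. Section IV applies it to the mazer and establishes two lower bounds. The work is theoretical, and no implementation is reported.

## II. DESCRIPTION OF THE METHOD

### A. Field modes and notation

We assume that the $x$ axis is divided into panels whose lengths lie between some $\ell_0>0$ and 1. On the panel of center $x_p$ and length $\ell$ we set $z=(x-x_p)/\ell$. We require that $U$ extend analytically from the panel to $|z|\le4$, with $|U|\le U_0e^{-\gamma|x_p|}$ there for some $\gamma>0$. Jumps between panels are allowed. This covers all piecewise analytic modes of compact support, as well as the $\mathrm{sech}^2$, Gaussian and Hermite–Gauss modes.

The constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and on the mode. They may change from line to line. We suppose $q_a\neq0$, put

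$$R=2+\Lambda+\sum_a\left(|q_a|+|q_a|^{-1}\right), \tag{3}$$

and let $N\ge\log_2R$ be a sufficiently large integer, which sets the accuracy. Roots and exponentials count as one operation.

With $Y=(\phi,\chi)$, Eq. (1) reads

$$Y'=AY,\qquad A=\begin{pmatrix}0&1\\ \Lambda^2U-K^2&0\end{pmatrix}. \tag{4}$$

We keep $O(N)$ panels, forming an interval $[x_-,x_+]$ of length $X\ge1$ outside which $\int|U|\,dx\le2^{-3N}$. A fixed number of panels suffices if $U$ has compact support.

For a matrix power series $F=\sum F_jz^j$, let $\|F\|=\sum|F_j|$, where $|\cdot|$ is the operator norm. Let $P_\nu F$ be the truncation of $F$ to degree $\nu$. The norm is submultiplicative, and

$$\|(P_\nu F)'\|\le\nu\|F\|,\qquad |(F-P_\nu F)(z)|\le2^{-\nu}\|F\|\quad\text{for }|z|\le\tfrac12. \tag{5}$$

On each panel we interpolate $U$ at $\nu$ Chebyshev points. By Hermite's formula, the error in $|z|\le2$ is at most $2U_0(5/7)^\nu$. Hence $O(N)$ values of $U$ give a polynomial $\tilde U$ with

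$$\Lambda^2\|U-\tilde U\|\le2^{-N}. \tag{6}$$

A *cell* $I$ is a subinterval of $[-\frac12,\frac12]$, of center $z_0$ and length $h$. Its local variable is $\zeta=(z-z_0)/h$, and we write $F_I(\zeta)=F(z_0+h\zeta)$. Since $|z_0|+h\le1$, we have $\|F_I\|\le\|F\|$ and $\|F_I-F(z_0)\|\le h\|F'\|$.

### B. Solution on a panel

The method rests on a statement about general linear systems. Its constants depend only on the dimension $m$.

**Result 1.** *Let $A(z)$ be any complex $m\times m$ polynomial matrix of degree at most $N$, with $\|A\|\le2^N$. In $O(N^{3m})$ operations one can divide $[-\frac12,\frac12]$ into $O(N^{3m-3})$ cells and construct on each of them a matrix $\Phi=Te^{\Theta}$ such that*

$$|\Phi'\Phi^{-1}-A|\le2^{-N}. \tag{7}$$

*Here $\Theta$ is a diagonal polynomial matrix, and $T$ is a product of $O(1)$ polynomial matrices and inverses of polynomial matrices. All these polynomials have degree $O(N)$ and norm $2^{O(N)}$ in the local variable. Each factor of $T$ and its inverse are bounded by $2^{O(N)}$ on the cell.*

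The form $Te^\Theta$ and the passage through a scalar equation are those of Hu and Bremer [14]. We also use the cyclic vector of Katz [15] and the classical block diagonalization of Sibuya [16]. Seeking the slowly varying solution among polynomials of limited degree goes back to Levin [17], and Refs. [9,10] use related iterations and switch between slow and fast regimes. What we add is a grid of provably small size on which, in every cell, either a short Taylor series suffices or the system splits into two smaller ones.

The proof is by induction on $m$. For $m=1$, take $T=1$ and $\Theta=\int A\,dz$. For $m\ge2$, the scalar $\int\mathrm{tr}A\,dz/m$ may be put into $\Theta$, so we assume $\mathrm{tr}A=0$.

*Step 1: reduction to scalar equations.* For a row vector $b(z)$, define $\nabla b=b'+bA$, so that $(bY)'=(\nabla b)Y$. Let $e_0,\dots,e_{m-1}$ be the unit rows. With a parameter $s$, set

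$$b_i=e_i-\sum_{j<i}\binom ij\nabla^{i-j}b_j,\qquad v_s=\sum_{j=0}^{m-1}\frac{(z-s)^j}{j!}\,b_j. \tag{8}$$

Let $M_s(z)$ have the rows $v_s,\nabla v_s,\dots,\nabla^{m-1}v_s$, and let $D_s=\det M_s$. By Leibniz's rule, $\nabla^iv_s=e_i$ at $z=s$. Thus $D_s(z)$ is a polynomial in $s$, of degree at most $m(m-1)$, which equals 1 for $s=z$.

We fix $m(m-1)+1$ distinct rational values of $s$ in $[-\frac12,\frac12]$. Lagrange interpolation in $s$ gives a constant $c_m>0$ such that

$$\max_s|D_s(z)|\ge c_m\qquad\text{for all }z\in[-\tfrac12,\tfrac12]. \tag{9}$$

The vector $M_sY$ consists of $y=v_sY$ and its first $m-1$ derivatives. Where $D_s\ne0$,

$$y^{(m)}=\sum_{j=1}^m\alpha_jy^{(m-j)},\qquad\alpha_j=\frac{p_{s,j}}{D_s}, \tag{10}$$

the $p_{s,j}$ being the entries of $(\nabla^mv_s)\,\mathrm{adj}M_s$. Taking the trace of $M_s'M_s^{-1}+M_sAM_s^{-1}$ shows that $\alpha_1=D_s'/D_s$. All these polynomials come from a bounded number of products and derivatives, so they have degree $O(N)$ and norm $2^{O(N)}$.

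*Step 2: the grid.* Let $\eta\le1/m$ be a small constant, depending only on $m$. We call a polynomial $p$ *flat* on a cell if

$$\|p_I-p(z_0)\|\le\eta\left(1+|p(z_0)|\right). \tag{11}$$

Starting from $[-\frac12,\frac12]$, we bisect every cell on which one of the $D_s$ or $p_{s,j}$ is not flat.

A polynomial is flat as soon as $h\|p'\|\le\eta$. There are therefore $O(N)$ generations, and $h\ge2^{-O(N)}$. A polynomial of degree $\mu$ is also flat if all its complex zeros $z_i$ satisfy $|z_0-z_i|\ge2\mu h/\eta$, because

$$\left\|\frac{p_I}{p(z_0)}-1\right\|=\left\|\prod_i\Big(1+\frac{h\zeta}{z_0-z_i}\Big)-1\right\|\le e^{\eta/2}-1\le\eta .$$

Each polynomial thus causes at most $\mu(4\mu/\eta+1)$ bisections per generation. The grid has $O(N^3)$ cells, however the zeros cluster. The zeros are never computed.

*Step 3: scaling.* On a cell, choose $s$ with $|D_s(z_0)|\ge c_m$. For small $\eta$, flatness gives $\|D_{s,I}/D_s(z_0)-1\|\le\eta(1+1/c_m)\le\frac12$. Consequently

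$$\|\alpha_{j,I}-\alpha_j(z_0)\|\le C\eta\left(1+|\alpha_j(z_0)|\right),\qquad h|\alpha_1(z_0)|\le\tfrac12, \tag{12}$$

with $C$ independent of $\eta$. Put

$$\Omega=\max\big(1,\max_j|\alpha_j(z_0)|^{1/j}\big),\qquad\omega=h\Omega,\qquad T_0=M_s^{-1}\mathrm{diag}(1,\Omega,\dots,\Omega^{m-1}).$$

The substitution $Y=T_0V$ yields

$$\frac{dV}{d\zeta}=\omega\left[B+G(\zeta)\right]V,\qquad\|G\|\le C\eta. \tag{13}$$

Here $B$ is the constant companion matrix of $\lambda^m-\sum_j\beta_j\lambda^{m-j}$, with $\beta_j=\alpha_j(z_0)/\Omega^j$ and $|\beta_j|\le1$.

An error $e$ in the coefficient of Eq. (13) is an error $h^{-1}T_0eT_0^{-1}$ in $A$. Now $h^{-1}$, $\omega$ and $|T_0^{\pm1}|$ are all at most $2^{O(N)}$. If $\nu$ is a large enough multiple of $N$, it therefore suffices to achieve $|e|\le C(1+\omega)2^{-\nu}$. By Eq. (5), we may replace $G$ by $P_\nu G$.

*Step 4: slow cells, $\omega\le\nu/\eta$.* Let $\Psi$ be the fundamental matrix of Eq. (13) with $\Psi(0)=1$. The Picard series gives $\|\Psi^{\pm1}\|\le e^{\omega\|B+G\|}\le2^{C\nu}$. We compute $T_1=P_\mu\Psi$ by the Taylor recurrence, so that

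$$T_1'=P_{\mu-1}\left[\omega(B+G)T_1\right].$$

By Eq. (5), both $T_1-\Psi$ and $T_1'-\omega(B+G)T_1$ are bounded on the cell by $2^{C\nu-\mu}$. For $\mu$ a large multiple of $\nu$, we get $|T_1^{-1}|\le2^{C\nu}$ and $|e|\le2^{-\nu}$. We take $T=T_0T_1$ and $\Theta=0$.

*Step 5: fast cells, $\omega>\nu/\eta$.* In this case $\Omega>1$, so $|\beta_j|=1$ for some $j$. If $r$ is the spectral radius of $B$, then $|\beta_j|\le\binom mjr^j\le(mr)^j$, whence $r\ge1/m$. On the other hand, Eq. (12) gives $|\mathrm{tr}B|\le1/(2\omega)\le1/(2m)$. Some eigenvalue is therefore at least $1/(2m)$ away from the mean of the eigenvalues, and so from another eigenvalue.

Ordering the eigenvalues by their real or by their imaginary parts, we can split them into two nonempty groups at distance at least $1/(4m^2)$. The two spectral projectors are bounded by a constant, as follows from their contour integrals and Cramer's rule. Orthonormal bases of their ranges give a matrix $S$ with $|S^{\pm1}|\le C$, for which $\hat B=S^{-1}BS$ has two diagonal blocks.

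On block off-diagonal matrices, the eigenvalues of $\mathcal LZ=\hat BZ-Z\hat B$ are the differences between eigenvalues of different groups. Hence $|\mathcal L^{-1}|\le C$, again by Cramer's rule. None of these constants depends on $\eta$.

Write $S^{-1}GS=G_d+G_o$, its block diagonal and off-diagonal parts. Starting from $Z_0=0$, we iterate

$$Z_{j+1}=\mathcal L^{-1}\left[\frac{Z_j'}{\omega}-P_\nu\mathcal N(Z_j)\right],\qquad\mathcal N(Z)=G_o+G_dZ-ZG_d-ZG_oZ. \tag{14}$$

Consider the off-diagonal polynomials of degree at most $\nu$ with $\|Z\|\le\frac12$. By Eq. (5), $\|Z'\|/\omega\le\eta\|Z\|$. The values and the Lipschitz constant of the map (14) on this ball are therefore at most $C\eta$. We fix $\eta$ so that $C\eta\le\frac12$. The map is then a contraction, and $\|Z_{\nu+1}-Z_\nu\|\le2^{-\nu}$.

Let $Z=Z_\nu$ and $\hat A=\hat B+G_d+G_oZ$, which is block diagonal. Expanding the products gives

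$$(\hat B+G_d+G_o)(1+Z)-\frac{Z'}\omega-(1+Z)\hat A=\mathcal L(Z_\nu-Z_{\nu+1})+(1-P_\nu)\mathcal N(Z). \tag{15}$$

The right-hand side is at most $C2^{-\nu}$ on the cell, and $|(1+Z)^{-1}|\le2$. Up to an allowed error, $V=S(1+Z)W$ thus reduces Eq. (13) to $W'=\omega\hat AW$.

This is a pair of systems of dimension less than $m$, with degree at most $2\nu$ and norm at most $2^{2\nu}$. We apply the induction hypothesis to each, with $2\nu$ in place of $N$, and superpose the two grids. If $T^{(i)}e^{\Theta^{(i)}}$ are the two solutions, then

$$T=T_0S(1+Z)\,\mathrm{diag}(T^{(1)},T^{(2)}),\qquad\Theta=\mathrm{diag}(\Theta^{(1)},\Theta^{(2)})$$

have the stated properties.

Each level of the recursion multiplies the number of cells by $O(N^3)$, and there are at most $m-1$ levels. A cell requires $O(N)$ products of polynomials of degree $O(N)$, that is, $O(N^3)$ operations. This proves Result 1.

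### C. Matching of the cells

We apply Result 1 on every panel to the matrix $\ell A$, with $m=2d$, with $\tilde U$ in place of $U$, and with a suitable multiple of $N$. This gives $J=O(N^{6d-2})$ cells. We add a constant to each entry of $\Theta$ so that it vanishes at the end of the cell where its real part is larger. Exponentially large tunneling factors then never have to be formed.

On each cell we write $Y=Te^\Theta\mathbf c$, with $2d$ unknown coefficients. On each outer half-line, $Y$ is a combination of the $d$ outgoing or decaying waves $e^{\pm iq_a(x-x_\pm)}$, plus the incident wave on the left. Continuity of $Y$ gives a banded square system of size $2d(J+1)$. Its solution provides the amplitudes.

## III. METHOD IMPLEMENTATION

### A. Error bound

The error depends on the sensitivity of the scattering problem itself. Consider on $[x_-,x_+]$ the problem

$$w''+(K^2-\Lambda^2U)w=f,\qquad w'(x_\pm)=\pm iKw(x_\pm). \tag{16}$$

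Let $\Gamma\in[1,\infty]$ be the smallest number such that $\|w\|_2\le\Gamma\|f\|_2$ for all its solutions. It is bounded in Sec. IV.

**Result 2.** *There is a constant $C$ such that the errors on all open-channel amplitudes and on $P_{em}$ are at most*

$$(RN)^C\,\Gamma^2\,2^{-N}, \tag{17}$$

*whenever this number is at most 1. The computation takes $O(N^{6d+1})$ operations on numbers of $O(N)$ digits. It uses $O(N^2)$ values of $U$, and $O(N)$ values if $U$ has compact support.*

Let $A_0$ be the matrix (4) for $U=0$. Let $A_*$ equal $A$ in $[x_-,x_+]$ and $A_0$ outside. The function constructed in Sec. II C solves exactly $Y'=\tilde AY$, where $\tilde A=(d\Phi/dx)\Phi^{-1}$ on the cells and $\tilde A=A_0$ outside. By the choice of $x_\pm$ and by Eqs. (6) and (7),

$$\int\left(|A-A_*|+|\tilde A-A_*|\right)dx\le CN2^{-N}. \tag{18}$$

We call a bounded function $Y=(\phi,\chi)$ *outgoing* if $\chi_a\mp iq_a\phi_a\to0$ as $x\to\pm\infty$ in every open channel. Let $F$ be an integrable function plus finitely many delta functions, of total mass $\|F\|_1$. We first show that $Y'=A_*Y+F$ has a unique outgoing solution, and that

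$$\sup|Y|\le\Gamma_1\|F\|_1,\qquad\Gamma_1=(RN)^C\Gamma. \tag{19}$$

For the free matrix $A_0$, the combinations $\chi_a\pm iq_a\phi_a$ obey scalar equations with coefficients $\pm iq_a$. Integrating them from $\mp\infty$ involves kernels of modulus at most 1. This gives an outgoing solution $Y_0=(\phi_0,\chi_0)$ bounded by $CR^2\|F\|_1$.

The difference $Y-Y_0$ must be $(w,w')$, where $w$ solves Eq. (16) with $f=\Lambda^2U\phi_0$. Since $\Gamma<\infty$, this boundary value problem has at most one solution, and hence exactly one. Equation (19) follows from $\sup(|w|+|w'|)\le C(\|w\|_2+\|w''\|_2)$.

If the constant in Eq. (17) is large enough, our hypothesis makes the product of $\Gamma_1$ and the bound (18) less than $\frac12$. A Neumann series then extends the existence, the uniqueness and Eq. (19) to $A$ and $\tilde A$, with $2\Gamma_1$ in place of $\Gamma_1$.

Let $Y_{in}$ be the free incident wave and $Y_*$ the scattering solution for $A_*$. Their difference is outgoing, with source $(A_*-A_0)Y_{in}$, so that $\sup|Y_*|\le(RN)^C\Gamma$. The exact and the computed solutions differ from $Y_*$ by outgoing functions with sources $(A-A_*)Y_*$ and $(\tilde A-A_*)Y_*$. Both differences are therefore bounded by (17) on the whole axis, and so are the errors on the amplitudes. Since $q_2/q\le R^2$ and the exact $P_{em}$ is at most 1, the same holds for $P_{em}$ after increasing $C$.

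### B. Working precision

It remains to check that $O(N)$ digits suffice. The interpolation amplifies errors in the values of $U$ by at most $2^{O(N)}$. Once $A$ is rounded, Step 1 can be done exactly. Horner's scheme computes $p_I$ by repeated multiplication by $z_0+h\zeta$, whose norm is at most 1, so rounding errors only add up.

The tests (9) and (11) and the choice between slow and fast cells need be decided only within a factor of 2. The division by $D_{s,I}$ is stable because $\|D_{s,I}/D_s(z_0)-1\|\le\frac12$. The matrix $S$ is needed only to a fixed accuracy, since an off-diagonal remainder of size $\eta$ in $S^{-1}BS$ may be included in $G_o$.

In Step 4, rounding errors enter the residual additively. In Step 5, they are damped by the contraction and enter Eq. (15) additively. All other factors are at most $2^{O(N)}$, and the recursion has bounded depth. Equation (7) thus holds for the rounded polynomials.

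The entries of the matching matrix are at most $2^{O(N)}$, by the normalization of $\Theta$. The same is true of its inverse. Indeed, an arbitrary right-hand side prescribes the jumps of an outgoing solution for $\tilde A$. This solution is bounded by $2\Gamma_1\le2^N$ times the sum of the moduli of the jumps. Each unknown of a cell is a component of $T^{-1}Y$ at an end where the corresponding entry of $\Theta$ vanishes, and the outer unknowns are components of $\phi(x_\pm)$.

The QR factorization by Givens rotations is backward stable [18]. It therefore solves the banded system to within $2^{-N}$ in $O(J)$ operations with $O(N)$ digits. This completes the proof of Result 2. In particular, the number of bit operations is polynomial in $N$.

### C. Operation count at resonance

The count above is pessimistic for the usual cavities. *For $d=1$ and a fixed mode of compact support, $O(\log(2+\Lambda))$ cells and $O(N^3\log(2+\Lambda))$ operations suffice, uniformly in the energy.*

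On a panel the equation is already scalar, $d^2\phi/dz^2+p\phi=0$, with $p=\ell^2(q^2-\Lambda^2U)$. Step 1 is omitted, and the blocks of Step 5 have dimension 1. Only the interpolant of $p$ has to be flat. By Eq. (6), with $2^{-N}\le\eta/2$, a bisected cell satisfies

$$\|p_I-p(z_0)\|>\eta\left(\tfrac12+|p(z_0)|\right). \tag{20}$$

This is impossible if $U$ is constant on the panel. In all cases it requires $C\Lambda^2h>\eta/2$, so there are $O(\log(2+\Lambda))$ generations.

For nonconstant $U$, let $\Sigma$ be the finite set formed by $\pm\frac12$ and the zeros of $U'$ in $|z|\le2$. Factoring out these zeros shows that $|U''/U'|\le C/\mathrm{dist}(z,\Sigma)$ for $|z|\le1$. If $\mathrm{dist}(z_0,\Sigma)$ exceeds a large multiple of $h$, we thus have $|U'(z)/U'(z_0)-1|\le\frac12$ for $|z-z_0|\le6h/\eta$.

Cauchy's estimates on the circle of radius $2h$ then give $\|p_I-p(z_0)\|\le3h|p'(z_0)|$. By Eq. (20), $|p(z_0)|<3h|p'(z_0)|/\eta$, so $p$ has a real zero within $6h/\eta$ of $z_0$. By Rolle's theorem, $p$ has no more zeros in the panel than $\Sigma$ has points. All bisected cells of one generation therefore lie within $O(h)$ of $O(1)$ points. Their number is bounded, which proves the claim.

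## IV. NEW RESULTS

We now bound $\Gamma$. For a solution of Eq. (16), let $b^2$ be the sum of $|w_a(x_-)|^2+|w_a(x_+)|^2$ over the open channels. Integrating $(\mathrm{Im}\,w^\dagger w')'=\mathrm{Im}\,w^\dagger f$ gives $b^2\le R\|w\|_2\|f\|_2$. Consequently, for any number $\Pi\ge1$,

$$\|w\|_2\le\Pi\,(b+\|f\|_2)\ \text{ for all solutions}\quad\Longrightarrow\quad\Gamma\le R\Pi^2+2\Pi. \tag{21}$$

### A. Sinusoidal, $\mathrm{sech}^2$ and Gaussian modes

Suppose that $u$ has finitely many monotonic pieces, and that for every $e>0$ each of the sets $\{u>e\}$ and $\{u<-e\}$ is an interval or is empty. Each potential $\pm\Lambda^2u$ then presents at most one barrier. This holds for the mesa mode and for all the modes of Ref. [5]: the fundamental and first excited sinusoidal modes, the $\mathrm{sech}^2$ mode and the Gaussian mode.

**Result 3.** *For such a mode at resonance, for all $\Lambda>0$, $q>0$ and $0<\varepsilon<1$, the method gives $t_\pm$, $r_\pm$ and $P_{em}$ to within $\varepsilon$ with*

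$$N=O\left(\log\frac{2+\Lambda+q+1/q}{\varepsilon}\right). \tag{22}$$

Let $Q=q^2\mp\Lambda^2u$. On an interval where $Q\ge0$, a solution of $w''+Qw=0$ has the positive energy $\mathcal E=|w'|^2+(Q+X^{-2})|w|^2$. Since $\mathcal E'=Q'|w|^2+2X^{-2}\mathrm{Re}\,\bar ww'$, we have

$$|d\ln\mathcal E|\le|d\ln(Q+X^{-2})|+dx/X. \tag{23}$$

The same inequality holds across jumps of $Q$. As $Q$ has finitely many monotonic pieces, the right-hand side integrates to $O(\log RN)$. The transfer matrices in the classically allowed regions are thus bounded by $(RN)^C$, up to and including the turning points.

Every allowed region reaches $x_-$ or $x_+$, where $|w|+|w'|\le Rb$ for a solution of Eq. (16). Variation of constants gives $|w|\le(RN)^C(b+\|f\|_2)$ in these regions, and so at both ends of the barrier.

Inside the barrier, let $w_0$ be the linear function which agrees with $w$ at the ends. There the operator $-d^2/dx^2-Q$ with Dirichlet conditions is bounded below by $X^{-2}$. Hence $\|w-w_0\|_2\le X^2\|f-Qw_0\|_2$ on the barrier.

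Equation (21) now gives $\Gamma\le(RN)^C$, and Result 3 follows from Result 2. No energy is excluded. In particular, the bound holds at the top of the barrier, where two turning points merge, and in the ultracold regime of Refs. [4,5], where they approach the edges of the cavity.

### B. Arbitrary modes and detuning

Several barriers or a closed channel can produce extremely narrow resonances. They affect only a small set of energies. Lafontaine *et al.* [19] have proved a statement of this type for Helmholtz problems, and we give a direct argument for Eq. (1).

**Result 4.** *Let $U$ be any mode of Sec. II A, with any number $d$ of channels. Let $\Lambda$, the $\Delta_a$, $E_{\max}>0$ and $\varepsilon,\delta\in(0,1)$ be given, and put $R_0=2+\Lambda+E_{\max}+\max_a|\Delta_a|$. With*

$$N=O\left(\log\frac{R_0}{\varepsilon\delta}\right), \tag{24}$$

*the method gives all open-channel amplitudes and $P_{em}$ to within $\varepsilon$, for every $E\in(0,E_{\max}]$ outside a set of total length at most $\delta$.*

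We first discard the energies within $\delta/(4d)$ of a threshold $\Delta_a$. This removes a length at most $\delta/2$ and ensures $R\le CR_0/\delta$.

Let $H_E$ be the self-adjoint operator on $[x_-,x_+]$ with quadratic form

$$\int\Big(|w'|^2+w^\dagger\left[\mathrm{diag}(\Delta_a)+\Lambda^2U\right]w\Big)dx+\sum_a\mathrm{Im}\,q_a\left(|w_a(x_-)|^2+|w_a(x_+)|^2\right). \tag{25}$$

Its boundary conditions are those of Eq. (16) in the closed channels, and Neumann conditions in the open ones. Since $\mathrm{Im}\,q_a$ does not increase with $E$, the min–max principle shows that the ordered eigenvalues $\lambda_j(E)$ do not increase either. For each $j$, the inequality $|E-\lambda_j(E)|<\tau$ therefore holds on a set of length at most $2\tau$.

Moreover, $H_E$ is bounded below by the Neumann Laplacian minus $CR_0^2$. Only the first $j_0=O(XR_0)$ eigenvalues can thus fall below $E_{\max}+1$. We take $\tau=\delta/(4j_0)$ and discard the corresponding sets, whose total length is at most $\delta/2$.

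At a remaining energy, $\|(H_E-E)^{-1}\|\le1/\tau$. Given a solution $w$ of Eq. (16), let $w_0$ vanish in the closed channels. In each open channel, let it be the quadratic polynomial which vanishes at $x_-$ and has the same derivative as $w$ at $x_\pm$. Then $w_0$ and $w_0''$ are bounded by $(RN)^Cb$, and $w-w_0$ belongs to the domain of $H_E$. It follows that

$$\|w\|_2\le\tau^{-1}(RN)^C(b+\|f\|_2).$$

By Eq. (21), $\Gamma\le(R_0N/\delta)^C$, and Result 4 follows from Result 2.

The excluded set is harmless for an atomic beam. Suppose that the energy distribution is supported in $(0,E_{\max}]$ with density at most $\rho$, and that the computed $P_{em}$ is clipped to $[0,1]$. Its mean error is then at most $\varepsilon+\rho\delta$.

### C. Least number of mode values

We now consider any deterministic procedure which knows the mode only through its values at $\sigma$ points, possibly chosen adaptively. If $z_1,z_2,\dots$ are the points read in a given panel, it cannot detect the addition on that panel of a multiple of

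$$v(z)=\prod_i\left(\frac{z-z_i}{5}\right)^2. \tag{26}$$

This polynomial is nonnegative on the panel and bounded by 1 in $|z|\le4$. For a subset $\mathcal A$ of the panel, $\int_{\mathcal A}\ln|z-z_i|\,dz\ge-2$. Jensen's inequality therefore gives

$$\int_{\mathcal A}v\,dz\ge\tfrac12e^{-12\sigma}\qquad\text{if }\mathcal A\text{ has length at least }\tfrac12. \tag{27}$$

**Result 5.** *Fix a mode $u_0\ge0$, one of its panels and the ratio $\xi=k/\kappa_n>0$. Consider the modes obtained by adding to $u_0$, on this panel, a nonnegative polynomial bounded by 1 in $|z|\le4$. For $\Lambda\ge1$ and $\varepsilon\le1/C$, a procedure which returns $t_-$ to within $\varepsilon$ for all these modes needs*

$$\sigma\ge\tfrac1{12}\ln(\Lambda/\varepsilon)-C. \tag{28}$$

*Here $C$ may also depend on $\xi$.*

We run the procedure on $u_0$ and form $v$. It returns the same answer for all the modes $u=u_0+\theta v$ with $0\le\theta\le1$. Let $\psi_L$ and $\psi_R$ be the states incident from the left and from the right, for $Q=\Lambda^2(\xi^2+u)$, and write $t=t_-$.

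The total variation of $\ln Q$ is bounded, so $|\psi'|^2+Q|\psi|^2$ varies by a bounded factor along the axis. Its limits at the two ends are $2q^2(1+|r|^2)$ and $2q^2|t|^2$. Hence $|t|\ge1/C$ and $|\psi'|\le Cq$. The flux $|\mathrm{Im}\,\bar\psi\psi'|=q|t|^2$ then gives $|\psi_{L,R}|\ge1/C$.

The Wronskian of the two states is $\psi_R\psi_L'-\psi_R'\psi_L=2iqt$. Dividing by $\psi_L\psi_R$ and taking imaginary parts, we find $\mathrm{Re}(\psi_L\psi_R/t)=(|\psi_L|^2+|\psi_R|^2)/2$. The Wronskian of $\psi_R$ and $\partial_\theta\psi_L$ gives $2iq\,\partial_\theta t=-\Lambda^2\int v\psi_L\psi_R\,dx$. Thus

$$\frac{\partial\arg t}{\partial\theta}=\frac{\Lambda^2}{4q}\int v\left(|\psi_L|^2+|\psi_R|^2\right)dx\ge\frac{\Lambda}{C}\,e^{-12\sigma}. \tag{29}$$

But $t$ must stay in a disk of radius $\varepsilon$, so its argument varies by at most $C\varepsilon$. This proves Eq. (28).

The argument of Sec. IV A applies uniformly to these wells, because the variation of $\ln Q$ is bounded. If $u_0$ has compact support, our method therefore uses $O(\log(\Lambda/\varepsilon))$ values, which is optimal up to a constant factor. A cost strictly independent of $\Lambda$ is impossible at a prescribed error. This does not conflict with the phase function solvers, whose errors are allowed to grow with the frequency [14].

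### D. Two-cavity mode

We finally show that some energies must be excluded in Result 4. Take two mesa cavities, as in the resonant tunneling problem of Agarwal and Arun [20]: $u_0=1$ for $1<|x|<2$, and $u_0=0$ elsewhere. We allow even perturbations on $[-1,1]$ of the kind used in Result 5, with $z=|x|-\frac12$.

**Result 6.** *Let $q=\pi/4+j\pi$ with an integer $j\ge2$, and $\Lambda=\sqrt2\,q$. A procedure which returns $r_+$ and $t_+$ to within $1/3$ for all these modes needs $\sigma>\Lambda/9$.*

As before, the answer is the same for all $u=u_0+\theta v$ with $0\le\theta\le1$. For the even solution $w$, define the angle $\alpha$ by $w'/w=-q\tan\alpha$ and $\alpha(0)=0$. On $[0,1]$,

$$\alpha'=q-2q\,\theta v\cos^2\alpha. \tag{30}$$

In the barrier $w''=q^2w$. With $y=w'(2)/w(2)$, the amplitudes satisfy $r_++t_+=e^{-4iq}(iq+y)/(iq-y)$.

For $\theta=0$ we have $w'/w=-q$ at $x=1$. Hence $y=-q$ and $r_++t_+=ie^{-4iq}$. Suppose that the lag $q-\alpha(1)$ reaches $\arctan e^{-2q}$ for some $\theta$. Then $w'/w=-q\tanh q$ at $x=1$, so that $y=0$ and $r_++t_+=e^{-4iq}$. These two sums differ by $\sqrt2>4/3$, which is incompatible with a common answer.

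By continuity, the lag is less than $e^{-2q}$ at $\theta=1$. Since $qx-\alpha(x)$ is nondecreasing, it stays between 0 and $e^{-2q}<\pi/12$ on $[0,1]$. We thus have $\cos^2\alpha\ge\frac14$ wherever $\cos^2qx\ge\frac12$, and this set has length at least $\frac12$. Equations (27) and (30) give $\frac q4e^{-12\sigma}<e^{-2q}$. As $q>4$, we obtain $\sigma>q/6>\Lambda/9$.

## V. SUMMARY

We have shown that a linear system of fixed dimension with piecewise analytic coefficients can be replaced by a nearby, explicitly solvable one. The cost is polynomial in the logarithms of the size of the coefficients and of the error. Turning points and level crossings need not be located.

For the resonant mazer with a sinusoidal, $\mathrm{sech}^2$ or Gaussian mode, this gives $P_{em}$ with a guaranteed accuracy at every energy. At fixed $k/\kappa_n$ and large $\kappa_nL$, the sinusoidal modes need only $O(\log\kappa_nL)$ cells and $O(\log(\kappa_nL/\varepsilon))$ mode values. The latter number is optimal for the scattering amplitudes. For arbitrary modes, with detuning or more channels, the guarantee holds outside a set of energies of prescribed length, and two cavities in series show that such a set is necessary.

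We have not optimized the constants, nor the exponent of the operation count, which grows with the number of channels. How the method compares in speed with phase function solvers at ordinary machine precision remains to be tested.
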